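\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Static spaces with Ricci tensor of constant length]{On vacuum static spaces whose Ricci tensor has constant length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C25, 53C24, 53C21}
\keywords{Vacuum static space, Ricci tensor, isoparametric function.}

\begin{abstract}
If the Ricci tensor of a closed vacuum static space has constant length, then the potential is isoparametric and $|\Ric|^2/R^2$ takes one of $n-1$ explicit values. We classify, in every dimension, the closed vacuum static spaces with constant Ricci eigenvalues and those with cyclic parallel Ricci tensor. Constant length alone yields a complete classification in dimension four, and in dimension five except for one of the admissible values. For that value we prove a sharp bound on the volume of the horizon.
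\end{abstract}

\maketitle

\section{Introduction and main results}

A closed connected Riemannian manifold $(M^n,g)$, $n\geq 3$, is called a \emph{vacuum static space} if it carries a non-constant smooth function $f$ with
\begin{equation}\label{static}
\Hess f-(\Delta f)\,g-f\Ric=0 .
\end{equation}
The function $f$ is the \emph{potential} and $\Sigma=f^{-1}(0)$ is the \emph{horizon}. The scalar curvature $R$ of such a space is a positive constant. Apart from the Ricci-flat metrics, these are exactly the metrics at which the scalar curvature map fails to be a submersion \cite{Bo,FM}. They are also the spatial slices of static solutions of the vacuum Einstein equations with positive cosmological constant \cite{BGH}.

Fischer and Marsden expected the round sphere to be the only example. Kobayashi \cite{Ko} and Lafontaine \cite{La} found others and classified the locally conformally flat ones. Later classifications concern Bach-flat metrics \cite{QY} and four-manifolds with harmonic curvature \cite{KS}; see also \cite{Am} for dimension three. The examples in \cite{GHP} show that some hypothesis is needed. Here we ask which vacuum static spaces have constant Ricci invariants, with no assumption on the Weyl tensor, on the sign of the sectional curvature or on the topology.

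Since $R$ is always constant, the first invariant to consider is $|\Ric|^2$. Its possible constant values form a finite set.

\begin{theorem}\label{values}
Let $(M^n,g,f)$ be a closed vacuum static space with $|\Ric|$ constant. Then $f$ is isoparametric, and
\begin{equation}\label{q}
|\Ric|^2=\Big(n-2+\frac1q\Big)\frac{R^2}{(n-1)^2}
\end{equation}
for an integer $q\in\{1,\dots,n\}$ with $q\neq n-1$. Each of these values occurs.
\end{theorem}

Following the terminology of \cite{PW,HPW}, we call a vacuum static space \emph{rigid} if, after rescaling, its universal cover is a Riemannian product $\mathbb S^q\times F$ and $f$ is a first spherical harmonic on $\mathbb S^q$. Here $\mathbb S^q$ is the unit sphere and $F$ is a point or a closed Einstein manifold with $\Ric_F=q\,g_F$. For $q=1$ the factor $\mathbb S^1$ is replaced by $\mathbb R$, and $f$ is a multiple of $\cos(t-t_0)$. A rigid space has parallel Ricci tensor and satisfies \eqref{q} with the same $q$.

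Our main result holds in all dimensions. Recall that the Ricci tensor is \emph{cyclic parallel} if $(\nabla_v\Ric)(v,v)=0$ for every vector $v$.

\begin{theorem}\label{main}
For a closed vacuum static space the following are equivalent:
\begin{itemize}
\item[(i)] it is rigid;
\item[(ii)] the functions $\tr\Ric^2$, $\tr\Ric^3$ and $\tr\Ric^4$ are constant;
\item[(iii)] its Ricci tensor is cyclic parallel.
\end{itemize}
\end{theorem}

\begin{remark}
Condition (ii) holds whenever the Ricci eigenvalues are constant, and hence for all curvature homogeneous metrics. Condition (iii) holds whenever the local geodesic symmetries preserve volume. Within these classes of closed manifolds, the scalar curvature map is therefore a submersion at every metric that is neither Ricci-flat nor rigid. Three-dimensional static spaces with cyclic parallel Ricci tensor were studied in \cite{BD}.
\end{remark}

In low dimensions the cubic and quartic traces in (ii) can be dropped.

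\begin{theorem}\label{low}
Let $(M^n,g,f)$ be a closed vacuum static space with $|\Ric|$ constant. It is rigid if $n\leq4$, and also if $n=5$ and $|\Ric|^2\neq\frac5{24}R^2$. In particular, for $n=4$ its universal cover is homothetic to $\mathbb S^4$, to $\mathbb R\times\mathbb S^3$, or to the product of two $2$-spheres of curvatures $1$ and $2$.
\end{theorem}

The case $n=3$ is included for completeness, and we do not claim that it is new. The excluded value in dimension five corresponds to $q=3$, where the rigid model is the product of a $3$-sphere and a $2$-sphere. There we have a sharp inequality.

\begin{theorem}\label{five}
Let $(M^5,g,f)$ be a closed vacuum static space with $|\Ric|^2=\frac5{24}R^2$. Then its horizon satisfies
$$
R^2\vol(\Sigma)\leq 192\,\pi^2\chi(\Sigma),
$$
and equality holds if and only if the space is rigid.
\end{theorem}

We do not know whether equality always holds in Theorem \ref{five}. Nor do we know whether constancy of $|\Ric|$ alone implies rigidity when $n\geq6$ and $2\leq q\leq n-2$.

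The closest earlier results concern related equations with constant scalar curvature. For gradient Ricci solitons, Fern\'andez-L\'opez and Garc\'{\i}a-R\'{\i}o \cite{FG} applied Wang's theory of isoparametric functions \cite{Wa} to quantize the scalar curvature. They also showed that constancy of four traces forces the Ricci operator to be a multiple of a projection. We use both devices. Quasi-Einstein manifolds with constant scalar curvature were studied in \cite{HPW}, and by isoparametric methods in \cite{CRZ}, where dimension four is settled. The cubic trace was used for four-dimensional solitons in \cite{CZ}, and the Chern--Gauss--Bonnet formula on level sets for five-dimensional ones in \cite{LOQW}. In those settings the potential is transnormal as soon as the scalar curvature is constant. For static spaces that condition is automatic and gives no such information. Transnormality is instead obtained in Lemma \ref{trans}, from a Robinson-type divergence identity (cf.\ \cite{BGH,Sh}).

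\section{Proof of the results}

Put
$$
\mu=\frac{R}{n-1}>0,\qquad \Pi=\mu g-\Ric .
$$
We identify symmetric tensors with endomorphisms. Equation \eqref{static} and the contracted Bianchi identity give
\begin{equation}\label{Pi}
\begin{gathered}
\Hess f=-f\,\Pi,\qquad \tr\Pi=\mu,\qquad \dv\Pi=0,\\
|\Ric|^2=(n-2)\mu^2+|\Pi|^2 .
\end{gathered}
\end{equation}
Since $\Delta f=-\mu f$, the potential changes sign. Along a geodesic it solves a linear second order equation, so $\nabla f$ does not vanish on $\Sigma$. As $\Hess f=0$ on $\Sigma$, the horizon is a totally geodesic hypersurface and $|\nabla f|$ is constant on each of its components. For every constant $c$ we have
\begin{equation}\label{div}
\begin{gathered}
\nabla\big(|\nabla f|^2+cf^2\big)=2f\,(c\nabla f-\Pi\nabla f),\\
\dv(c\nabla f-\Pi\nabla f)=f\,\big(|\Pi|^2-c\mu\big).
\end{gathered}
\end{equation}

\begin{lemma}\label{trans}
Suppose that $|\Ric|$ is constant and let $c=|\Pi|^2/\mu$. Then $\Pi\nabla f=c\nabla f$, and $|\nabla f|^2+cf^2$ is constant. Moreover $\Ric\geq(\mu-|\Pi|)g\geq0$.
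\end{lemma}

\begin{proof}
At a maximum point of $f$ we have $f>0$, hence $\Pi\geq0$ and $|\Pi|\leq\tr\Pi=\mu$. Since $|\Pi|$ is constant, this bound holds everywhere, which proves the last assertion. Let $X=c\nabla f-\Pi\nabla f$ and $u=|\nabla f|^2+cf^2$. By \eqref{div}, $\dv X=0$ and $\nabla u=2fX$. It suffices to show that $X=0$.

Assume first that $b_1(M)>0$. By Bochner's theorem there is a parallel unit vector field $e$. Then $\Pi e=\mu e$, and $|\Pi|\leq\mu$ forces $\Pi=\mu\,e\otimes e$ and $c=\mu$. By \eqref{Pi} the component of $\nabla f$ orthogonal to $e$ is parallel. It vanishes at a maximum point of $f$, hence everywhere, and so $X=0$.

Now assume that $b_1(M)=0$. Each component of $\Sigma$ is two-sided and therefore separates $M$, so the flux of $X$ through it is zero. The function $u$ is constant on each component. Thus, with $\nu$ the outer unit normal,
$$
2\int_{\{f>0\}}f\,|X|^2=\int_{\{f>0\}}\dv(uX)=\int_\Sigma u\,\langle X,\nu\rangle=0 .
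$$
The same argument applies on $\{f<0\}$, and $X=0$ follows.
\end{proof}

Whenever $|\Ric|$ is constant we rescale $g$ and $f$ so that $c=1$ and
\begin{equation}\label{norm}
|\nabla f|^2=1-f^2,\qquad \Pi\nabla f=\nabla f,\qquad \tr\Pi=\tr\Pi^2=\mu .
\end{equation}
Together with $\Delta f=-\mu f$, this says that $f$ is isoparametric.

We use the following result of Wang \cite{Wa}. If a non-constant smooth function on a closed connected manifold satisfies $|\nabla f|^2=b(f)$ with $b$ smooth, then the sets where it attains its extreme values are smooth submanifolds, and every other level set is a tube over each of them. Along these submanifolds $\Hess f$ vanishes on the tangent space and equals $\frac12b'(f)\,g$ on the normal space.

In our case the submanifolds are $N_\pm=f^{-1}(\pm1)$, and along them $\Pi$ is the orthogonal projection onto the normal bundle. Taking traces, we find that
\begin{equation}\label{integer}
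\mu=q:=\operatorname{codim}N_\pm\in\{1,\dots,n\}.
\end{equation}
Moreover $f=\cos r$, where $r\in[0,\pi]$ is the distance to $N=N_+$. The normal exponential map of $N$ is a diffeomorphism from the open disc bundle of radius $\pi$ onto $M\setminus N_-$. It identifies each level set $\Sigma_r$, $0<r<\pi$, with the unit normal bundle of $N$. The horizon is $\Sigma_{\pi/2}$.

Write $p=q-1$, and let $P$ be the restriction of $\Pi$ to $T\Sigma_r$. By \eqref{Pi} and \eqref{norm}, the shape operator $S=\Hess r$ and the metric $g_r$ of $\Sigma_r$ satisfy
\begin{equation}\label{shape}
S=\cot r\;P,\qquad g_r'=2\cot r\;g_r(P\,\cdot,\cdot),\qquad \tr P=\tr P^2=p .
\end{equation}
A prime denotes the derivative in $r$. As $P$ commutes with $S$, its Lie derivative and its covariant derivative along $\partial_r$ agree. In particular $P'$ is symmetric, and
\begin{equation}\label{orth}
\tr P'=\langle P,P'\rangle=0 .
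\end{equation}
The volume element of $\Sigma_r$ is $\sin^pr$ times that of $\Sigma$. Hence the mean value over $\Sigma_r$, which we denote by a bar, commutes with differentiation in $r$.

Let $D$, $\rho$ and $\tau$ be the Levi-Civita connection, the Ricci tensor and the scalar curvature of $\Sigma_r$. Since $\partial_r$ is an eigenvector of $\Ric$ and $\tr S$ is constant on $\Sigma_r$, the Codazzi equation shows that $P$ is divergence free on $\Sigma_r$. The Gauss and Riccati equations give $\rho=\Ric|_{T\Sigma_r}+S'+(\tr S)S$, that is,
\begin{equation}\label{rho}
\rho=q(I-P)+(p-1)\csc^2r\;P+\cot r\;P' .
\end{equation}
Using \eqref{shape} and \eqref{orth} we get
\begin{equation}\label{traces}
\tau=q(n-q)+p(p-1)\csc^2r,\qquad \langle\rho,P\rangle=p(p-1)\csc^2r .
\end{equation}

Let $e_i$ be an orthonormal eigenbasis of $P$ with eigenvalues $\lambda_i$, and let $K_{ij}$ be the sectional curvature of $\Sigma_r$ on $e_i\wedge e_j$. We set
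$$
\mathcal K=\langle\mathring RP,P\rangle=\sum_{i\neq j}K_{ij}\lambda_i\lambda_j,\qquad
\Gamma=\sum_{i,j,k}D_iP_{jk}\,D_jP_{ik},\qquad Q=P^2-P ,
$$
where $\mathring R$ is the action of the curvature of $\Sigma_r$ on symmetric tensors. Note that $\tr Q=0$, and that $\Gamma\leq|DP|^2$ by the Cauchy--Schwarz inequality.

\begin{lemma}\label{identities}
For $0<r<\pi$,
\begin{align}
|DP|^2+|P'|^2&=2\mathcal K-2\langle\rho,P\rangle,\label{A}\\
\overline{|P'|^2+|DP|^2-2\Gamma}&=2\,\overline{\langle\rho,Q\rangle}.\label{B}
\end{align}
\end{lemma}

\begin{proof}
The tensor $g_r'$ is divergence free and has constant trace on $\Sigma_r$. The first variation formula for the Ricci tensor \cite[Theorem 1.174]{Be} therefore reduces to
$$
\rho'=\cot r\,\big(D^*DP+\rho P+P\rho-2\mathring RP\big),
$$
where $\rho$ is differentiated as a covariant tensor. Since $|P|$ is constant, $\langle D^*DP,P\rangle=|DP|^2$. By \eqref{orth} and \eqref{rho}, $\langle\rho,P'\rangle=\cot r\,|P'|^2$. Including the derivative of the inverse metric, we obtain
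$$
\langle\rho,P\rangle'=-2\cot r\,\langle\rho,P^2\rangle+\langle\rho',P\rangle+\langle\rho,P'\rangle
=\cot r\,\big(|DP|^2-2\mathcal K+|P'|^2\big).
$$
By \eqref{traces} the left hand side is $-2\cot r\,\langle\rho,P\rangle$. This proves \eqref{A} for $r\neq\pi/2$, and by continuity for all $r$.

Because $P$ is divergence free, the Ricci identity gives
$$
\sum_{i,j,k}D_i\big(P_{jk}D_jP_{ik}\big)=\Gamma+\langle\rho,P^2\rangle-\mathcal K .
$$
Integrating this over $\Sigma_r$ and eliminating $\overline{\mathcal K}$ with \eqref{A}, we get \eqref{B}.
\end{proof}

\begin{proposition}\label{projection}
A closed vacuum static space with $|\Ric|$ constant is rigid if and only if $Q=0$.
\end{proposition}

\begin{proof}
On a rigid space $\Pi$ is the projection onto the first factor, so $Q=0$. Conversely, assume that $Q=0$. If $p=0$ then $P=0$, so $g=dr^2+g_N$ locally, and $\Pi=dr^2$ is parallel.

Let $p\geq1$. Use indices $\alpha,\beta$ for $\ker P$ and $a,b$ for $\operatorname{im}P$. The covariant derivative of a projection interchanges its kernel and its image, so
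$$
|DP|^2-2\Gamma=\sum_{\alpha,\beta,a}\big(D_\beta P_{\alpha a}-D_\alpha P_{\beta a}\big)^2
+\sum_{a,b,\alpha}\big(D_bP_{a\alpha}-D_aP_{b\alpha}\big)^2 .
$$
The right hand side vanishes exactly when both distributions are integrable. Hence \eqref{B} shows that $P'=0$ and that $\ker P$ is integrable.

By \eqref{shape} we now have $g_r=g^0+\sin^2r\;g^1$ on the unit normal bundle of $N$. Here $g^0$ and $g^1$ are the restrictions of $g_{\pi/2}$ to $\ker P$ and $\operatorname{im}P$, extended by zero. Letting $r\to0$, we see that $g^0$ is the pull-back of the metric $g_N$. So $\operatorname{im}P$ is tangent to the fibres.

Let $z$ be tangent to a fibre, and let $w$ be horizontal for the normal connection. In a parallel frame along the normal geodesic, the corresponding Jacobi fields are
$$
J_z=rz+O(r^3),\qquad J_w=w_0+rw_1+O(r^2),
$$
with $w_0,w_1$ tangent to $N$ and $z$ normal to $N$. Thus $g_r(z,z)=r^2|z|^2+O(r^4)$ and $g_r(z,w)=O(r^3)$. It follows that $g^1$ is the unit round metric on each fibre and that $\ker P$ is the horizontal distribution. Since $\ker P$ is integrable, the normal connection is flat. Therefore, locally over $N$,
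$$
g=dr^2+\sin^2r\;g_{\mathbb S^p}+g_N ,
$$
and $\Pi$ is the projection onto the first factor of this Riemannian product.

In both cases $\Pi$ is parallel on a dense set, hence on $M$. By de Rham's theorem the universal cover splits. The factor tangent to $\operatorname{im}\Pi$ is $\mathbb S^q$, or $\mathbb R$ if $q=1$. The other factor has $\Ric=q\,g$, so it is compact. Finally, \eqref{Pi} and \eqref{norm} show that $f$ depends only on the first factor and satisfies $\Hess f=-fg$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{values}]
We have seen that $f$ is isoparametric. Formula \eqref{q} is scale invariant and follows from \eqref{Pi}, \eqref{norm} and \eqref{integer}.

Suppose that $q=n-1$. If $n=3$, then $P$ is a $2\times2$ matrix with $\tr P=\tr P^2=1$, hence a projection. Proposition \ref{projection} would produce a one-dimensional factor with $\Ric=2g$, which is absurd. If $n\geq4$, then $N_\pm$ have codimension $q\geq3$. So $M\setminus N_-$ is connected, $N$ is a circle, and $\pi_1(M)=\pi_1(M\setminus N_-)=\mathbb Z$. But Lemma \ref{trans} gives $\Ric\geq(q-\sqrt q)g>0$, and this contradicts Myers' theorem.

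The remaining values are attained by $\mathbb S^n$ and, for $1\leq q\leq n-2$, by the product of $\mathbb S^q$ with a round $(n-q)$-sphere of Ricci curvature $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (i) implies (ii) and (iii).

Assume (ii). Then $|\Ric|$ is constant, and so are $\tr\Pi^j$ for $j\leq4$. Evaluating on $N$, where $\Pi$ is a projection of rank $q$, we find that all four traces equal $q$. Hence $|\Pi^2-\Pi|^2=\tr\Pi^4-2\tr\Pi^3+\tr\Pi^2=0$, and Proposition \ref{projection} gives (i).

Assume (iii). We first show that $|\Ric|$ is constant. Normalize $f$ so that $\max|f|=f(x_0)=1$. Along a unit speed geodesic $\gamma$ the number $a=\Pi(\dot\gamma,\dot\gamma)$ is constant, and $u=f\circ\gamma$ is a solution of $\ddot u=-au$ on $\mathbb R$ with $|u|\leq1$. If $u\not\equiv0$, this forces $a\geq0$ and $\dot u^2\leq a(1-u^2)$, with equality when $\gamma$ passes through $x_0$. By continuity the tensor
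$$
\Theta=(1-f^2)\,\Pi-df\otimes df
$$
is nonnegative on $M$. Consequently $\Theta\dot\gamma=0$ along every geodesic through $x_0$.

Join $x_0$ to a point $y\in\Sigma$ by a geodesic. At $y$ we get $\Pi\dot\gamma=\dot u\,\nabla f$, and $\dot u\neq0$ because $u\not\equiv0$. Since $\Sigma$ is totally geodesic, the Codazzi equation shows that $\nabla f$ is an eigenvector of $\Pi$ at $y$. Taking the inner product with $\nabla f$, we see that the eigenvalue is $|\nabla f|^2$. So if $\kappa$ is the value of $|\nabla f|$ on a component of $\Sigma$, then $f=\pm\sin\kappa t$ along the geodesics normal to that component.

Away from $\Sigma$ and its cut locus, the distance $t$ to $\Sigma$ is smooth. There we have locally $f=\pm\sin\kappa t$, with $\kappa$ one of finitely many constants. Thus $|\nabla f|^2+\kappa^2f^2$ is locally constant, and \eqref{div} gives $|\Pi|^2=\kappa^2\mu$. The continuous function $|\Pi|^2$ takes finitely many values on a dense set, so it is constant.

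We may now use the normalization \eqref{norm}. For $Y$ tangent to $\Sigma_r$, condition (iii) gives $(\nabla_{\partial_r}\Pi)(Y,Y)=-2(\nabla_Y\Pi)(\partial_r,Y)$, while $(\nabla_Y\Pi)\partial_r=(I-P)SY$. Hence
$$
P'=2\cot r\;Q .
$$
By \eqref{orth}, $\langle Q,P\rangle=0$, that is, $\tr P^3=p$. Differentiating this gives $\langle Q,P^2\rangle=0$. Therefore $|Q|^2=0$, and (i) follows from Proposition \ref{projection}.
\end{proof}

For the last two theorems we decompose the curvature of $\Sigma_r$, which has dimension $d=n-1\geq3$. Let $W$ be its Weyl tensor and $A=\frac1{d-2}\big(\rho-\frac{\tau}{2(d-1)}I\big)$ its Schouten tensor. For $i\neq j$ we have $K_{ij}=W_{ijij}+A_{ii}+A_{jj}$, so
\begin{equation}\label{split}
\mathcal K=\mathcal W+2\langle A,\,pP-P^2\rangle,\qquad \mathcal W=\sum_{i\neq j}W_{ijij}\lambda_i\lambda_j .
\end{equation}
If $d=3$ then $\mathcal W=0$. If $d=4$, put $w_1=W_{1212}$, $w_2=W_{1313}$, $w_3=W_{1414}$ and
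$$
x_1=\lambda_1\lambda_2+\lambda_3\lambda_4,\qquad x_2=\lambda_1\lambda_3+\lambda_2\lambda_4,\qquad x_3=\lambda_1\lambda_4+\lambda_2\lambda_3 .
$$
A four-dimensional Weyl tensor takes the same value on orthogonal planes. Hence $\mathcal W=2\sum w_jx_j$, $\sum w_j=0$ and $|W|^2:=\sum W_{ijkl}^2\geq8\sum w_j^2$. For every real number $\xi$ it follows that
\begin{equation}\label{CS}
2\mathcal W\leq\sqrt2\,|W|\Big(\sum_j(x_j-\xi)^2\Big)^{1/2}.
\end{equation}
When $d=4$ we also have the Chern--Gauss--Bonnet formula
\begin{equation}\label{CGB}
32\pi^2\chi(\Sigma)=\int_{\Sigma_r}\Big(|W|^2-2|\rho|^2+\frac23\tau^2\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{low}]
If $q=1$ or $q=n$, then \eqref{shape} gives $P=0$ or $P=I$, and Proposition \ref{projection} applies. The value $q=n-1$ does not occur, and for $n=5$ the value $q=3$ is excluded by hypothesis. It remains to treat $q=2$, that is $p=1$, for $n=4$ and $n=5$. It suffices to show that $Q=0$ for $0<r<\pi/2$, since the same argument applies to $-f$.

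As $\sum\lambda_i^2=1$, all $|\lambda_i|\leq1$. The function
$$
\varphi=1-\tr P^3=\sum_i\lambda_i^2(1-\lambda_i)
$$
is therefore bounded and nonnegative, and it vanishes exactly where $Q$ does. By \eqref{rho} and \eqref{traces},
$$
\langle\rho,P\rangle=0,\qquad \langle\rho,P^2\rangle=2\varphi-\tfrac13\cot r\;\varphi' .
$$
Since $\tr(P-P^2)=0$, equations \eqref{A} and \eqref{split} become
\begin{equation}\label{phi}
|DP|^2+|P'|^2=2\mathcal W+\frac4{n-3}\Big(\frac13\cot r\;\varphi'-2\varphi\Big).
\end{equation}

Let $n=4$. Then $\mathcal W=0$, so $\varphi'\geq6\tan r\;\varphi$. Along each normal geodesic the nonnegative function $\varphi\cos^6r$ is nondecreasing on $(0,\pi/2)$ and tends to $0$ at $\pi/2$. Thus $\varphi=0$.

Let $n=5$. The horizon is a circle bundle over $N$, so $\chi(\Sigma)=0$. From \eqref{orth}, \eqref{rho} and \eqref{traces} we get $\tau=6$ and $|\rho|^2=12+\cot^2r\,|P'|^2$. Hence \eqref{CGB} reads
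$$
\overline{|W|^2}=2\cot^2r\;\overline{|P'|^2}.
$$
Moreover,
$$
\sum_jx_j^2\leq2\sum_{i<j}\lambda_i^2\lambda_j^2=1-\sum_i\lambda_i^4=\sum_i\lambda_i^2(1-\lambda_i)(1+\lambda_i)\leq2\varphi .
$$
So \eqref{CS} with $\xi=0$ gives $2\mathcal W\leq2|W|\sqrt\varphi$. Writing $\Phi=\overline\varphi$, we conclude that
$$
2\overline{\mathcal W}\leq2\sqrt2\,\cot r\,\Big(\overline{|P'|^2}\Big)^{1/2}\Phi^{1/2}\leq\overline{|P'|^2}+2\cot^2r\;\Phi .
$$
The mean value of \eqref{phi} now yields
$$
0\leq2\cot^2r\;\Phi+\tfrac23\cot r\;\Phi'-4\Phi ,
$$
which is equivalent to $(\Phi\cos^6r\sin^3r)'\geq0$. This nonnegative, nondecreasing function tends to $0$ at $\pi/2$, so $\Phi=0$.

In both cases $Q=0$, and the space is rigid. For $n=4$ the factor $F$ has dimension $3$, $2$ or $0$, so it is a round sphere or a point. This gives the stated list.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
Here $q=3$, $p=2$ and $d=4$. In the normalization \eqref{norm} we have $R=12$, so we must show that $V=\vol(\Sigma)$ satisfies $V\leq\frac43\pi^2\chi(\Sigma)$. Put
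$$
\sigma=\csc^2r,\qquad s=\sigma+3,\qquad Z=P-\tfrac12I .
$$
Then $\tr Z=0$, $|Z|^2=1$ and $Q=Z^2-\frac14I$. Equations \eqref{rho} and \eqref{traces} read
$$
\rho=\tfrac s2I+(\sigma-3)Z+\cot r\;P',\qquad \tau=2s,\qquad \langle\rho,P\rangle=2\sigma .
$$
Since $A=\frac12(\rho-\frac s3I)$ and $2P-P^2=P-Q$, equations \eqref{A} and \eqref{split} give
$$
|DP|^2+|P'|^2=2\mathcal W-\tfrac43s-2\langle\rho,Q\rangle .
$$
Take mean values, add \eqref{B} and use $\Gamma\leq|DP|^2$. The result is
\begin{equation}\label{lower}
\tfrac43s+2\,\overline{|P'|^2}\leq2\overline{\mathcal W}.
\end{equation}

Next, $|\rho|^2=s^2+(\sigma-3)^2+\cot^2r\,|P'|^2$ and $\vol(\Sigma_r)=V/\sigma$. So \eqref{CGB} becomes
\begin{equation}\label{weyl}
\overline{|W|^2}=\frac43s^2+\sigma\Big(\frac{32\pi^2\chi(\Sigma)}{V}-24\Big)+2\cot^2r\;\overline{|P'|^2}.
\end{equation}
Let $\epsilon_k$ be the elementary symmetric functions of the eigenvalues of $Z$. Then $\epsilon_1=0$, $\epsilon_2=-\frac12$ and $\tr Z^4=\frac12-4\epsilon_4=\frac14+|Q|^2$. The numbers $x_j-\frac12$ are the analogues of the $x_j$ for $Z$. They have sum $\epsilon_2$ and sum of squares $\epsilon_2^2+8\epsilon_4$. It follows that
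$$
\sum_j\Big(x_j-\frac13\Big)^2=\frac16+8\epsilon_4=\frac23-2|Q|^2 .
$$
Hence \eqref{CS} with $\xi=\frac13$ gives
$$
2\mathcal W\leq\frac{|W|^2}{2s}+s\Big(\frac23-2|Q|^2\Big).
$$
Combining this with \eqref{lower} and \eqref{weyl}, and using $\cot^2r<s$, we obtain
$$
2s\,\overline{|Q|^2}+\overline{|P'|^2}\leq\frac\sigma s\Big(\frac{16\pi^2\chi(\Sigma)}{V}-12\Big),\qquad 0<r<\pi .
$$
This proves $V\leq\frac43\pi^2\chi(\Sigma)$. If equality holds, then $Q=0$ and the space is rigid by Proposition \ref{projection}. Conversely, the horizon of a rigid space is locally the product of two $2$-spheres of curvatures $1$ and $3$, and then \eqref{CGB} gives equality.
\end{proof}

\end{document}
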